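\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cliques in Paley-like graphs by counting dimensions]{Cliques in Paley-like graphs from vector spaces, by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a proper $\F_q$-subspace $U$ of $\F_{q^n}$, Reis attached the graph $G_U$ on $\F_{q^n}$ in which two distinct elements are adjacent when their product lies in $U$. He found the largest clique number among these graphs, and he used a sum-product estimate to bound the clique number of each $G_U$. We give short, self-contained proofs of both theorems by elementary linear algebra. In the second theorem, the argument also lowers the constant $7/8$ in the exponent to $2/3$, which is best possible.
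\end{abstract}

\maketitle

\section{Introduction}
For a prime power $q\equiv 1\pmod 4$, the Paley graph joins two elements of the finite field $\F_q$ when their difference is a nonzero square. Its clique number measures how much additive structure a multiplicative subgroup can hold, and is hard to estimate in general (see~\cite{yip}). Reis~\cite{reis} exchanged the roles of the two operations. Given an $\F_q$-subspace $U\subsetneq \F_{q^n}$, he studied the graph $G_U$ that joins distinct $a,b\in\F_{q^n}$ when $ab\in U$. Godard and Reis~\cite{godard} have recently considered other quadratic forms in place of $ab$.

The first main theorem of~\cite{reis} gives the maximum of the clique number $\omega(G_U)$ over all $U$. It is deduced there from a computation for every hyperplane $U$. That computation uses trace-orthogonal bases, the classification of symmetric bilinear forms in odd characteristic, a comparison of twisted trace forms, and results of Ahmadi and Mohammadian~\cite{ah} on orthogonal sets. The second main theorem bounds $\omega(G_U)$ in terms of $\dim U$. Its proof combines the first theorem with a sum-product estimate of Bourgain and Glibichuk~\cite{bourgain}.

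Here we prove both theorems without any of these results. For the first, one dimension count gives the size of every maximal clique when $U$ is a hyperplane. The maximum is then attained by polynomials of low degree in a primitive element, in all characteristics at once; only four small binary fields need a different clique. For the second, the sum-product estimate is replaced by the fact that two subspaces of more than half the dimension have a common nonzero vector.

Several ideas come from earlier work. The dimension count is a streamlined form of Berlekamp's argument for sets with even intersections~\cite{berlekamp}, which was extended to bilinear forms in~\cite[Lemma 3]{ah} (see also~\cite{petridis}) and to the graphs $G_U$ in~\cite[Theorem 3.1]{reis}. The exchange step used for $q=2$ is the classical one for diagonalizing a nonalternating form in characteristic two, a result of Albert~\cite{albert}. Spans of geometric progressions are the standard examples of subspaces with small products~\cite{bsz}. Finally, the proof of Lemma~\ref{lem:field} carries over to subspaces the elementary proof of Freiman's theorem on sets of doubling less than $3/2$ (see~\cite{freiman}). The statement of that lemma can also be derived from the linear Kneser theorem of Hou, Leung and Xiang~\cite{hlx}, which we do not use.

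The two theorems are stated in Section 2 and proved in Section 3. Section 4, on which those proofs do not depend, recovers the value of $\omega(G_U)$ for each hyperplane $U$.

\section{Main results}
We fix a prime power $q$ and an integer $n\ge 2$, and we put $m=\lfloor n/2\rfloor$. Subspaces, dimensions and spans $\langle S\rangle$ are taken over $\F_q$, and a hyperplane is a subspace of codimension one. Unless another field is named, a square means a square in $\F_{q^n}$. We write $\#S$ for the size of $S$ and $S\cdot T=\{st\,|\,s\in S,\ t\in T\}$. We also fix a generator $\theta$ of the group $\F_{q^n}^*$, so that $1,\theta,\ldots,\theta^{n-1}$ is a basis of $\F_{q^n}$.

\begin{definition}
Let $U\subsetneq\F_{q^n}$ be a subspace, of dimension $d_U$. The graph $G_U$ has the elements of $\F_{q^n}$ as vertices, and distinct $a,b$ are adjacent when $ab\in U$. Its clique number is $\omega(G_U)$, and $\omega_{q,n}$ is the maximum of $\omega(G_U)$ over all such $U$.
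\end{definition}

\begin{definition}
If $U$ contains a nonzero square, $D_U$ is the largest divisor $D$ of $n$ for which some $a\ne0$ satisfies $a^2\F_{q^D}\subseteq U$. Thus $1\le D_U\le d_U$.
\end{definition}

The first result is Theorem 2.3 of~\cite{reis}.

\begin{theorem}\label{thm:max}
We have $\omega_{q,n}=\max\{n+1,\ q^m+n-2m\}$. Explicitly:
\begin{enumerate}[1.]
\item if $q=2$ and $n\le 5$, then $\omega_{q,n}=n+1$;
\item otherwise, $\omega_{q,n}$ equals $q^{n/2}$ for even $n$ and $q^{(n-1)/2}+1$ for odd $n$.
\end{enumerate}
\end{theorem}

The second result implies Theorem 2.4 of~\cite{reis}, which is the same statement with $\frac78d_U+\frac{7}{32\log_2q}$ in place of $\frac23d_U$.

\begin{theorem}\label{thm:dim}
Let $U\subsetneq\F_{q^n}$ be a subspace with $d_U\ge1$. If no nonzero square lies in $U$, then $\omega(G_U)\le d_U+2$. If $\omega(G_U)>d_U+2$, then $\omega(G_U)=q^t+r$ for integers $t,r\ge0$ with $t+r\le d_U$ and
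$$1\le t\le\kappa_U:=\max\left\{D_U,\ \tfrac23d_U\right\},$$
and we have $q^{D_U}\le\omega(G_U)\le q^{\kappa_U}+d_U$.
\end{theorem}

The constant $2/3$ cannot be lowered; see Remark~\ref{rem:sharp}.

\section{Maximal cliques}
We start with a standard fact.

\begin{lemma}\label{lem:perp}
Let $K$ be a finite extension of $\F_q$ and let $H$ be a hyperplane of $K$. For $S\subseteq K$, the subspace $S^\perp=\{x\in K\,|\,xS\subseteq H\}$ has dimension $\dim K-\dim\langle S\rangle$.
\end{lemma}
\begin{proof}
Write $H=\ker\ell$ for a linear map $\ell:K\to\F_q$. The bilinear form $\ell(xy)$ is nondegenerate, because $xK=K\not\subseteq H$ for $x\ne0$. The set $S^\perp$ is the orthogonal complement of $\langle S\rangle$ for this form.
\end{proof}

The next lemma is the basis of both theorems.

\begin{lemma}\label{lem:clique}
Let $C$ be a maximal clique of $G_U$, and put
$$V=\{x\in\F_{q^n}\,|\,xC\subseteq U\},\qquad R=C\setminus V,\qquad t=\dim V,\qquad r=\#R.$$
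\begin{enumerate}[1.]
\item We have $V\subseteq C$, $\#C=q^t+r$ and $\dim\langle C\rangle=t+r$.
\item If $U$ is a hyperplane, then $t\le m$ and $\#C=f(t):=q^t+n-2t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $V$ is a subspace by its definition. It lies in $C$ by maximality, so $\#C=q^t+r$. If $b\in R$, then $b^2\notin U$, since $bc\in U$ for every other $c\in C$. Now suppose that $v+\sum_{c\in R}\lambda_cc=0$ with $v\in V$ and $\lambda_c\in\F_q$. Multiplying by $b\in R$ gives $\lambda_bb^2\in U$, so $\lambda_b=0$. Hence $\dim\langle C\rangle=t+r$.

If $U$ is a hyperplane, then $V=C^\perp$, and Lemma~\ref{lem:perp} gives $t=n-(t+r)$. Thus $n-2t=r\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}
Enlarging $U$ only adds edges, so for the upper bound we may take $U$ to be a hyperplane. Since $f$ is convex, Lemma~\ref{lem:clique} gives
$$\omega_{q,n}\le\max\{f(0),f(m)\}=\max\{n+1,\ q^m+n-2m\}.$$
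The difference $f(m)-f(0)=q^m-2m-1$ is negative exactly when $q=2$ and $m\le2$, that is, when $q=2$ and $n\le5$. It remains to find a clique of size $f(m)$ and, for $q=2$, one of size $n+1$.

\medskip\noindent\emph{A clique of size $f(m)$.} Let
$$P=\langle1,\theta,\ldots,\theta^{n-2}\rangle,\qquad W=\langle1,\theta,\ldots,\theta^{m-1}\rangle.$$
Then $P$ is a hyperplane and $W\cdot W\subseteq P$, so $W$ is a clique of $G_P$ with $q^m$ vertices. If $n=2m+1$, then also $\theta^mW\subseteq P$, and we may add the vertex $\theta^m$.

\medskip\noindent\emph{A clique of size $n+1$ for $q=2$.} Let $U=\ker\ell$ be any hyperplane. Choose a clique $E$ of $G_U$ that is as large as possible subject to $\ell(e^2)=1$ for all $e\in E$. It is nonempty, because every element of $\F_{2^n}$ is a square. If $\#E\ge n$, then $E\cup\{0\}$ is the required clique.

Suppose that $\#E<n$. Lemma~\ref{lem:perp} provides a nonzero $u\in E^\perp$. Take $y$ with $\ell(uy)=1$ and put $v=y-\sum_{e\in E}\ell(ey)e$. Then $v\in E^\perp$ and $\ell(uv)=1$. Neither $u$ nor $v$ can be added to $E$, so $\ell(u^2)=\ell(v^2)=0$. Fix $e\in E$ and consider
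$$e+u,\qquad e+v,\qquad e+u+v.$$
The map $\ell$ equals $1$ on their squares, equals $\ell(e^2)+\ell(uv)=0$ on their three pairwise products, and vanishes on their products with the elements of $E\setminus\{e\}$. Replacing $e$ by these three elements therefore enlarges $E$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:dim}}
We first show that a subspace with a very small product lies in a field that is just as small.

\begin{lemma}\label{lem:field}
Let $U,V\subseteq\F_{q^n}$ be subspaces with $1\in V$ and $V\cdot V\subseteq U$, and put $t=\dim V$. If $\dim U<\frac32t$, then there is a field $K$ with $V\subseteq K\subseteq U$.
\end{lemma}
\begin{proof}
Let $K=\{x/y\,|\,x,y\in V,\ y\ne0\}$, so that $\F_q\subseteq V\subseteq K$. For $k\in K$, let $V_k=\{v\in V\,|\,kv\in V\}$. Then $V_0=V$. If $k=x/y\ne0$, then $xV_k=xV\cap yV$, where $xV$ and $yV$ are $t$-dimensional subspaces of $U$. Hence
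$$\dim V_k\ge2t-\dim U>t/2.$$
For any $k,l\in K$ we can therefore find a nonzero $v\in V_k\cap V_l$. It follows that $K$ contains $k-l=(kv-lv)/v$ and, if $l\ne0$, also $k/l=(kv)/(lv)$. So $K$ is a field.

By its definition, $K$ has at most $q^t(q^t-1)$ elements, so $\dim K<2t$. If $K\not\subseteq U$, choose a hyperplane $H$ of $K$ containing $K\cap U$. Then $V\cdot V\subseteq H$, that is, $V\subseteq V^\perp$. Lemma~\ref{lem:perp} gives $t\le\dim K-t$, a contradiction.
\end{proof}

To prove the theorem, take a clique $C$ of size $\omega(G_U)$, and let $V,R,t,r$ be as in Lemma~\ref{lem:clique}.

Suppose that $t=0$. Then $R$ is linearly independent, and for any $b\in R$ the set $b(R\setminus\{b\})$ consists of $r-1$ independent elements of $U$. Thus $\omega(G_U)=1+r\le d_U+2$.

Suppose that $t\ge1$, and pick a nonzero $a\in V$. Then $a\langle C\rangle\subseteq U$, so $a^2\in U$ and $t+r\le d_U$. In particular, this case does not occur if $U$ has no nonzero square. If $t>\frac23d_U$, then Lemma~\ref{lem:field} applies to $a^{-2}U$ and $a^{-1}V$. It gives a field $K$ with $a^{-1}V\subseteq K$ and $a^2K\subseteq U$, whence $t\le\dim K\le D_U$. So $t\le\kappa_U$ in any event, and $\omega(G_U)\le q^{\kappa_U}+d_U$. Finally, if $b\ne0$ and $b^2\F_{q^{D_U}}\subseteq U$, then $b\F_{q^{D_U}}$ is a clique of size $q^{D_U}$. \qed

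\begin{remark}\label{rem:sharp}
Let $h\ge2$, let $p>3h$ be a prime, and take $n=hp$, $K=\F_{q^h}$ and $U=K+K\theta+K\theta^2$. Then $d_U=3h$. Moreover $D_U=h$, since every divisor of $n$ up to $3h$ divides $h$. The clique $K+K\theta$ shows that
$$\omega(G_U)\ge q^{2h}>q^{2h-1}+d_U>d_U+2.$$
So $t\ge2h=\frac23d_U>D_U$ in Theorem~\ref{thm:dim}, and the bound on $t$ is attained for every $q$ with $d_U$ arbitrarily large.
\end{remark}

\section{The case $d_U=n-1$}
If $U$ and $U'$ are hyperplanes, then $\{x\,|\,xU'\subseteq U\}$ has dimension one by Lemma~\ref{lem:perp}, so $U=\delta U'$ for some $\delta\ne0$. In particular, every hyperplane is a multiple of the kernel $U_{q,n}$ of the trace $\Tr(x)=\sum_{i=0}^{n-1}x^{q^i}$. The following result restates Theorem 5.5 of~\cite{reis}.

\begin{theorem}
Let $U=\delta U_{q,n}$ with $\delta\in\F_{q^n}^*$.
\begin{enumerate}[1.]
\item If $q$ is even or $n$ is odd, then $\omega(G_U)=\omega_{q,n}$.
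\item Let $q$ be odd and $n=2m$. If $\delta$ is a square and $q^m\equiv3\pmod4$, or $\delta$ is a nonsquare and $q^m\equiv1\pmod4$, then $\omega(G_U)=q^m$. In the other two cases, $\omega(G_U)=q^{m-1}+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ and $W$ be as in the proof of Theorem~\ref{thm:max}, which shows that $\omega(G_P)=\omega_{q,n}$. For $a\ne0$, the map $x\mapsto ax$ is an isomorphism from $G_U$ to $G_{a^2U}$. Since $U$ is a multiple of $P$, the graph $G_U$ is isomorphic to $G_P$ or to $G_{\theta P}$, where $\theta P=\langle\theta,\ldots,\theta^{n-1}\rangle$.

\begin{enumerate}[1.]
\item If $q$ is even, then $\theta$ is a square and the two graphs are isomorphic. If $q$ and $n$ are odd, then $\theta W\cup\{1\}$ is a clique of $G_{\theta P}$ of size $q^m+1=\omega_{q,n}$.

\item Here $\omega(G_P)=q^m$. Call a hyperplane \emph{split} if it contains $V\cdot V$ for some subspace $V$ of dimension $m$. Multiplication by a nonzero square preserves this property, and $P$ is split. We claim that $\theta P$ is not.

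For a nonzero linear map $\ell:\F_{q^n}\to\F_q$, let $\Delta(\ell)\ne0$ be the determinant of the form $\ell(xy)$ in a fixed basis. A change of basis multiplies it by a square of $\F_q^*$. If $\ker\ell$ is split, then in a basis extending one of $V$ the form has matrix $\left(\begin{smallmatrix}0&A\\A^T&*\end{smallmatrix}\right)$ with $m\times m$ blocks, so $(-1)^m\Delta(\ell)$ is a square of $\F_q$. Now let $\ker\ell=\theta P$. The map $\ell'(x)=\ell(\theta x)$ has kernel $P$, and $\Delta(\ell')=N\Delta(\ell)$, where $N$ is the determinant of multiplication by $\theta$. This is the norm $\theta^{(q^n-1)/(q-1)}$, which generates $\F_q^*$ and so is not a square of $\F_q$. The claim follows.

Hence $t\le m-1$ for every maximal clique of $G_{\theta P}$. As $f(0)\le f(1)\le\cdots$ for $q\ge3$, Lemma~\ref{lem:clique} gives $\omega(G_{\theta P})\le f(m-1)=q^{m-1}+2$. The clique $\langle\theta,\ldots,\theta^{m-1}\rangle\cup\{1,\theta^m\}$ attains this bound (the span is $\{0\}$ if $m=1$).

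It remains to decide which of the two graphs occurs. Put $\eta=\theta^{(q^m+1)/2}$. Every $x\in\eta\F_{q^m}$ satisfies $x^{q^m}=-x$, and so $\Tr(x)=0$. Thus $\eta^{-1}U_{q,n}$ contains $\F_{q^m}$. It is therefore split, so it is a square multiple of $P$. Consequently $G_U\cong G_P$ if $\delta\eta$ is a square, and $G_U\cong G_{\theta P}$ otherwise. Finally, $\eta$ is a square exactly when $q^m\equiv3\pmod4$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
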